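\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}

\title[A telescoping proof for the dihedral model]{One Extra Invariant: A Telescoping Proof of Signal Recovery in the Dihedral Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Edidin and Katz that a generic
signal in $\C^n$ is determined, up to cyclic shift and reflection, by
its dihedral invariants of degree at most three. The proof rests on one
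telescoping product. It works directly with complex signals, treats
even and odd lengths together, and uses at most $n+1$ entries of the
moment tensors. It covers every length except $n=5$, where we show that
the theorem as originally stated is false. We also answer a question of
Edidin and Katz on unitary invariants, and extend the theorem to
infinite fields of characteristic not dividing $2n$.
\end{abstract}
\maketitle

\section{Introduction}
In dihedral multi-reference alignment (MRA) one observes samples
\begin{equation}\label{eq.mra}
y_i=g_i\cdot x+\varepsilon_i,
\end{equation}
where
\begin{itemize}
\item $x\in\C^n$ is the unknown signal;
\item the $g_i$ are hidden, uniformly random elements of the dihedral
group $D_n$, which shifts and reverses the coordinates;
\item the $\varepsilon_i$ are Gaussian noise vectors of variance $\sigma^2$.
\end{itemize}
When $\sigma$ is large, the number of samples needed to estimate the
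orbit of $x$ scales as $\sigma^{2d}$, where $d$ is the number of moments
needed to identify that orbit~\cite{bandeira}. For the cyclic group
three moments suffice generically, since the Fourier coefficients can be
read off one after another from the bispectrum. This procedure is known
as frequency marching~\cite{bispectrum}. The corresponding question for
$D_n$ was raised in~\cite{dihedral}. The difficulty is that the dihedral
moments leave two candidates for each entry of the bispectrum, one
belonging to the signal and one to its reflection. One must show that no
signal can mix candidates of the two kinds.

Edidin and Katz~\cite[Theorem 2.6]{EK} answered the question by first
studying real band-limited representations of $O(2)$. An induction on
spanning sets shows that some multiplicative relation involves all of
the bispectrum phases, and this relation is used to exclude mixing. They
then descend to $D_n$, with cases for the parity of $n$ and a separate
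argument for $n=7,8$. Finally, they reach complex signals by proving
that a vector with the invariants of a generic real vector is real, and
deducing that a map of quotient varieties is birational.

Two later papers treat parts of the theorem algorithmically. The closer
one is that of Balanov, Katz, Bendory and Edidin~\cite{projected}, who
reduce projected MRA to the dihedral phase equations for real signals of
odd length $n\geq7$. They march along a chain of these equations and use
a family of consistency relations to fix an initial triple of signs and
then one further sign at a time. Weicht and Wein~\cite{WW} give a
recursive algorithm for real signals whose length is a power of two,
conditional on a rank conjecture. Neither result covers complex signals
or all lengths.

Our observation is that a single well-chosen entry of the third moment
excludes all mixing at once, because the corresponding bispectrum entry
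is a telescoping product along the whole marching chain. This identity
takes the place of the existence argument in~\cite{EK} and of the
sequence of consistency tests in~\cite{projected}. Since it holds for
complex vectors, we need neither $O(2)$ nor a passage from real to
complex signals. The proof, given in Section~\ref{sec.proof}, uses no
outside results, and it yields a sharper statement.

\begin{corollary}\label{cor.few}
If $n\neq5$, then an explicit list of at most $n+1$ entries of the first
three moments, written in the Fourier basis, determines the $D_n$-orbit
of a generic $x\in\C^n$.
\end{corollary}

\begin{remark}
The theorem is stated in~\cite{EK} with no restriction on $n$. It is
false for $n=5$, even for real signals, as we show in
Section~\ref{sec.five}. We prove it for every other $n$.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma~\ref{lem.march} is classical
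frequency marching. Lemma~\ref{lem.two} is the complex form of the
observation in~\cite{EK} that the moments give the cosines of the
bispectrum phases. The idea of excluding mixed choices by a
multiplicative relation, together with a genericity condition on its
partial products, is also from~\cite[Section 3.1.2]{EK}. Resolving only
the signs along the marching chain appears in~\cite{projected}. What we
add is the choice of the relation~\eqref{eq.telescope} and the test
vector of Lemma~\ref{lem.open}.
\end{remark}

\section{Statement of results}
\subsection{Invariant tensors}
We follow the terminology of~\cite{EK}.

\begin{definition}
Let a finite group $G$ act linearly on $\C^n$. The \emph{polynomial} and
\emph{unitary invariant tensors} of degree $d$ are, respectively,
\[
T_d^G(x)=\frac1{|G|}\sum_{g\in G}(g\cdot x)^{\otimes d},\qquad
M_d^G(x)=\frac1{|G|}\sum_{g\in G}(g\cdot x)^{\otimes(d-1)}\otimes\overline{g\cdot x}.
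\]
A list of such tensors \emph{separates generic orbits} if some non-empty
$G$-invariant Zariski open set $U\subset\C^n$ has the following
property: whenever the tensors agree at $x\in U$ and at an arbitrary
$x'\in\C^n$, we have $x'\in G\cdot x$. For unitary tensors the real
Zariski topology is used.
\end{definition}

\subsection{The standard representation of the dihedral group}
All vector indices are read modulo $n$. The group $D_n$ has order $2n$,
and its generators act on $\C^n$ by $(rx)_j=x_{j-1}$ and $(sx)_j=x_{-j}$.

\begin{theorem}\label{thm.main}
For every positive integer $n\neq5$, generic $D_n$-orbits in $\C^n$ are
separated by $T_1^{D_n},T_2^{D_n},T_3^{D_n}$.
\end{theorem}

\subsection{Outline of the proof}
Let $f$ be the Fourier transform of $x$. The moments determine each
ratio $a_{i,j}=f[i]f[j]/f[i+j]$ up to replacing $f$ by its reflection,
and the chain $a_{1,1},a_{1,2},\ldots$ determines $f$ up to rotation.
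The ratio $a_{m,m}$ is the product of the first $2m-1$ terms of the
chain, each with exponent $\pm1$. If some of these factors are reflected
and others are not, the product generically takes neither of the two
values allowed for $a_{m,m}$. We need $n\leq4m$ for the product to cover
the chain, and $3m\leq n$ to prevent cancellation among its factors. The
only $n\geq3$ for which there is no such $m$ is $n=5$.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}
Let $\omega=e^{2\pi\iota/n}$ and identify $x$ with its Fourier transform
$f[k]=\sum_j\omega^{jk}x_j$, so that
\[
(rf)[k]=\omega^kf[k],\qquad (sf)[k]=f[-k].
\]
Averaging over the rotations kills a monomial $f[k_1]\cdots f[k_d]$
unless $k_1+\cdots+k_d\equiv0 \pmod n$, and fixes it in that case. Hence
knowing the first three polynomial invariant tensors is the same as
knowing
\begin{equation}\label{eq.data}
f[0],\qquad p_k=f[k]f[-k],\qquad
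q_{i,j}=f[i]f[j]f[-i-j]+f[-i]f[-j]f[i+j].
\end{equation}
Call $f$ \emph{non-vanishing} if all $f[k]$ are non-zero. Any vector
with the same $p_k$ is then non-vanishing too. For such vectors we
define the rotation-invariant ratios
\[
a_{i,j}(f)=\frac{f[i]f[j]}{f[i+j]}.
\]

\subsection{Two facts about the bispectrum}
\begin{lemma}\label{lem.two}
If $f$ is non-vanishing and $f'$ has the same
invariants~\eqref{eq.data}, then each $a_{i,j}(f')$ equals $a_{i,j}(f)$
or $a_{i,j}(sf)$.
\end{lemma}
\begin{proof}
The numbers $a_{i,j}(f)$ and $a_{i,j}(sf)$ have sum $q_{i,j}/p_{i+j}$
and product $p_ip_j/p_{i+j}$. They are therefore the two roots of a
quadratic which is the same for $f$ and for $f'$.
\end{proof}

\begin{lemma}\label{lem.march}
Let $f$ be non-vanishing and let $f'$ have the same $f[0]$ and the same
$p_k$. If $a_{1,k}(f')=a_{1,k}(f)$ for $1\leq k<n/2$, then $f'$ is a
rotation of $f$.
\end{lemma}
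\begin{proof}
Put $u[k]=f'[k]/f[k]$ and $\zeta=u[1]$. Then $u[0]=1$,
$u[-k]=u[k]^{-1}$, and $u[k+1]=\zeta u[k]$ for $1\leq k<n/2$. Thus
$u[k]=\zeta^k$ for all integers $k$ with $|k|\leq\lceil n/2\rceil$. This
range contains every residue modulo $n$, and it contains two integers
that differ by $n$. So $\zeta=\omega^\ell$ for some $\ell$, and
$f'=r^\ell f$.
\end{proof}

For $n\leq2$ the condition on the $a_{1,k}$ is empty, so
Lemma~\ref{lem.march} already proves the theorem.

\subsection{The telescoping product}
The intervals $[3,4],[6,8],[9,12],[12,16],\ldots$ contain every integer
$n\geq3$ except $5$, so we may fix an integer $m$ with
\[
3m\leq n\leq4m.
\]
Let $I=\{1,\ldots,2m-1\}$. For $k\in I$ and $S\subset I$ put
\[
c_k(f)=\frac{f[k+1]}{f[1]f[k]}\quad(k<m),\qquad
c_k(f)=\frac{f[1]f[k]}{f[k+1]}\quad(k\geq m),\qquad
c_S=\prod_{k\in S}c_k.
\]
Thus $c_k=a_{1,k}^{\pm1}$, and the full product telescopes:
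\begin{equation}\label{eq.telescope}
c_I(f)=\frac{f[m]}{f[1]^m}\cdot\frac{f[1]^mf[m]}{f[2m]}=a_{m,m}(f).
\end{equation}
Let $U$ be the set of non-vanishing $f$ such that
\begin{equation}\label{eq.generic}
c_S(f)\neq c_S(sf)\quad\text{for every non-empty proper subset }S\subset I.
\end{equation}

\begin{lemma}\label{lem.open}
The set $U$ is Zariski open, $D_n$-invariant and non-empty.
\end{lemma}
\begin{proof}
The conditions~\eqref{eq.generic} are finitely many inequations between
Laurent monomials. Rotations preserve both sides of each, and $s$
exchanges them. This gives the first two claims.

If $m=1$ there are no conditions. If $m\geq2$, take $f[0]=1$ and a real
zigzag
\[
1=f[1]<\cdots<f[m]>\cdots>f[n-m]<\cdots<f[n-1]=1
\]
with $f[m]=2$ and $f[n-m]=1/2$. Since $2m\leq n-m$, we have $c_k(f)>1$
for every $k\in I$. The vector $sf$ satisfies the same display with all
inequalities reversed, so $0<c_k(sf)<1$ for every $k\in I$. Hence
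$c_S(f)>1>c_S(sf)$ for all non-empty $S$, and $f\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $f\in U$, and let $f'\in\C^n$ have the same
invariants~\eqref{eq.data}. By Lemma~\ref{lem.two} there is a partition
$I=S\sqcup R$ with $c_k(f')=c_k(f)$ for $k\in S$ and $c_k(f')=c_k(sf)$
for $k\in R$. Therefore
\[
c_I(f')=c_S(f)\,c_R(sf).
\]
By~\eqref{eq.telescope}, Lemma~\ref{lem.two} also applies to $c_I$, so
this number equals $c_S(f)\,c_R(f)$ or $c_S(sf)\,c_R(sf)$. Cancelling
gives $c_R(f)=c_R(sf)$ or $c_S(f)=c_S(sf)$. By~\eqref{eq.generic}, one
of $S$ and $R$ is empty. After replacing $f$ by $sf$ if $S$ is empty, we
have $a_{1,k}(f')=a_{1,k}(f)$ for $1\leq k<2m$. Since $n/2\leq2m$,
Lemma~\ref{lem.march} shows that $f'$ is a rotation of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.few}]
Since $p_k=p_{n-k}$ and $q_{1,k}=q_{1,n-1-k}$, the argument above used
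only
\[
f[0],\qquad p_k\ \ (1\leq k\leq n/2),\qquad q_{1,k}\ \ (1\leq k<n/2),
\]
which are $n$ invariants, and, when $n\geq3$, the invariant $q_{m,m}$.
\end{proof}

\section{Signals of length five}\label{sec.five}
Let $n=5$, and put $A(f)=f[1]^2f[-2]$ and $B(f)=f[1]f[2]^2$.

\begin{proposition}\label{prop.five}
Let $f\in\C^5$ be non-vanishing, with $A(f)\neq A(sf)$ and
$B(f)\neq B(sf)$. Then some $f'$ outside the $D_5$-orbit of $f$ has the
same polynomial invariant tensors of degree at most three. If $f$ is the
transform of a real signal, then $f'$ can be taken to be one as well.
\end{proposition}
\begin{proof}
Up to order and overall sign, the only triples of non-zero residues with
sum zero are $(1,1,-2)$ and $(1,2,2)$. So the
invariants~\eqref{eq.data} are determined by $f[0]$, $p_1$, $p_2$,
$A(f)+A(sf)$ and $B(f)+B(sf)$.

Choose $\lambda$ with $\lambda^5=B(sf)/B(f)$, and set
$f'[k]=\lambda^kf[k]$ for $-2\leq k\leq2$. Passing from $f$ to $f'$
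preserves $f[0]$, $p_1$, $p_2$, $A(f)$ and $A(sf)$, and it exchanges
$B(f)$ with $B(sf)$. Hence the tensors agree. On the orbit of $f$ the
pair $(A,B)$ takes only the values $(A(f),B(f))$ and $(A(sf),B(sf))$.
Its value at $f'$ is $(A(f),B(sf))$, which is neither.

A signal is real exactly when $f[-k]=\overline{f[k]}$ for all $k$. In
that case $|\lambda|=1$, so $f'$ satisfies the same condition.
\end{proof}

\begin{example}
The vector $(f[0],\ldots,f[4])=(1,1,1,1,32)$ satisfies the hypotheses,
and $\lambda=2$ gives $f'=(1,2,4,1/4,16)$. Both vectors have $p_1=32$,
$p_2=1$, $q_{1,1}=1025$ and $q_{1,2}=33$.
\end{example}

The hypotheses of Proposition~\ref{prop.five} thus define a non-empty
Zariski open set. It meets every other such set, so the conclusion of
Theorem~\ref{thm.main} fails for $n=5$.

\begin{remark}
One pair of this kind, with $q_{1,1}=q_{1,2}=0$, appears
in~\cite[Example 4.5]{EK}. The generic failure is missed
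in~\cite[Section 3.3]{EK}, where an equation of the form
$z\beta+z^{-1}\overline\beta=\beta+\overline\beta$, with
$z=e^{\iota n\theta}$, is taken to imply $z=1$. It has the second root
$z=\overline\beta/\beta$, which is the one used above.
\end{remark}

\begin{remark}
Degree four suffices when $n=5$. By Lemmas~\ref{lem.two}
and~\ref{lem.march}, at most four rotation orbits share the
invariants~\eqref{eq.data} of $f$. In Proposition~\ref{prop.five} these
are the four distinct rotation orbits of $f$, $sf$, $f'$ and $sf'$. The
values of the quartic invariant $f[1]^3f[2]+f[-1]^3f[-2]$ at $f$ and
$f'$ differ by $(A(f)-A(sf))(B(f)-B(sf))/p_2\neq0$.
\end{remark}

\section{Two questions of Edidin and Katz}
We finish with the questions posed in~\cite[Section 5]{EK}. Nothing here
is needed for Theorem~\ref{thm.main}.

\subsection{Unitary invariants}
For unitary invariants the absolute values of the Fourier coefficients
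already exclude mixing, and no length is exceptional.

\begin{proposition}
For every $n$, generic $D_n$-orbits in $\C^n$ are separated by
$M_1^{D_n},M_2^{D_n},M_3^{D_n}$.
\end{proposition}
\begin{proof}
For non-vanishing $f$ put $v_k=|f[-k]/f[k]|$. We require that
$v_1v_k\neq1$ and $v_1v_kv_{k+1}\neq1$ for $1\leq k<n/2$. This defines a
$D_n$-invariant real Zariski open set. It contains the vector with
$f[-1]=2$ and all other entries $1$.

Let $f$ lie in this set and let $f'$ have the same unitary tensors. In
the Fourier basis these tensors record
\[
\overline{f[0]},\qquad|f[k]|^2+|f[-k]|^2,\qquad
f[i]f[j]\overline{f[i+j]}+f[-i]f[-j]\overline{f[-i-j]}.
\]
Taking $j=-i$ shows that $f'$ has the same $p_k$ as $f$. Write
$t_k(f)=f[1]f[k]\overline{f[k+1]}$, so that
$t_k(f)t_k(sf)=p_1p_k\overline{p_{k+1}}$. Comparing sums and products as
in Lemma~\ref{lem.two} gives
\[
|f'[k]|\in\{|f[k]|,|f[-k]|\},\qquad t_k(f')\in\{t_k(f),t_k(sf)\}.
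\]
After replacing $f$ by $sf$ if necessary, the ratios $u[k]=f'[k]/f[k]$
satisfy $|u[1]|=1$.

Suppose that $|u[k]|=1$ for some $1\leq k<n/2$. Then
$t_k(f')/t_k(f)=u[1]u[k]\overline{u[k+1]}$ has absolute value $1$ or
$v_{k+1}$, whereas $|t_k(sf)/t_k(f)|=v_1v_kv_{k+1}$ is neither. Hence
$t_k(f')=t_k(f)$, which gives $u[k+1]=u[1]u[k]$ and $|u[k+1]|=1$. By
induction the hypotheses of Lemma~\ref{lem.march} hold.
\end{proof}

\subsection{Invariants over other fields}
\begin{proposition}
Theorem~\ref{thm.main} holds with $\C$ replaced by any infinite field
$K$ whose characteristic does not divide $2n$.
\end{proposition}
\begin{proof}
The Fourier transform is available over the algebraic closure
$\overline K$, and Section~\ref{sec.proof} applies there unchanged
except for the zigzag vector. That vector shows that the Laurent
monomials $c_S(f)$ and $c_S(sf)$ in~\eqref{eq.generic} have different
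exponent vectors, a fact which does not depend on the field. So
$U\subset\overline K^n$ is the complement of the zero set of a non-zero
polynomial in $x$. Since $K$ is infinite, $U\cap K^n$ is a non-empty
Zariski open subset of $K^n$.
\end{proof}

Our argument does not settle the question when the characteristic
divides $2n$.

\begin{thebibliography}{9}

\bibitem{projected}
A.~Balanov, J.~Katz, T.~Bendory and D.~Edidin,
\emph{Projected multi-reference alignment},
arXiv:2605.25533 (2026).

\bibitem{bandeira}
A.~S.~Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry and A.~S.~Wein,
\emph{Estimation under group actions: recovering orbits from invariants},
Appl. Comput. Harmon. Anal. \textbf{66} (2023), 236--319.

\bibitem{bispectrum}
T.~Bendory, N.~Boumal, C.~Ma, Z.~Zhao and A.~Singer,
\emph{Bispectrum inversion with application to multireference alignment},
IEEE Trans. Signal Process. \textbf{66} (2018), 1037--1050.

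\bibitem{dihedral}
T.~Bendory, D.~Edidin, W.~Leeb and N.~Sharon,
\emph{Dihedral multi-reference alignment},
IEEE Trans. Inform. Theory \textbf{68} (2022), 3489--3499.

\bibitem{EK}
D.~Edidin and J.~Katz,
\emph{The reflection-invariant bispectrum: signal recovery in the dihedral model},
arXiv:2408.09599.

\bibitem{WW}
T.~Weicht and A.~S.~Wein,
\emph{Beyond frequency marching: orbit recovery in dihedral and projected multireference alignment},
arXiv:2606.11701 (2026).

\end{thebibliography}

\end{document}
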